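# A short proof of the neck theorem for $\mathcal H$-holomorphic cylinders of small area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doicu and Fuchs described the limits of long $\mathcal H$-holomorphic cylinders of small $d\alpha$-energy. We give a short proof that treats zero and positive center action together. It rests on an isoperimetric inequality for the contact action and on Cauchy's formula on the cylinder. The only result about holomorphic curves that we use is local compactness under a gradient bound. The proof works in every dimension and for Morse–Bott contact forms, and it gives an exponential rate.

## 1. Introduction

### 1.1 Setting

Let $(M,\alpha)$ be a closed contact manifold with Reeb field $X$ and Reeb flow $\phi_r$. Let $\Pi:TM\to\xi=\ker\alpha$ be the projection along $X$, and let $J$ be a $d\alpha$-compatible complex structure on $\xi$. We use the metric $\alpha\otimes\alpha+d\alpha(\Pi\,\cdot,J\Pi\,\cdot)$ on $M$ and the product metric on $\mathbb R\times M$. Put
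$$N_T=\{m\in M:\phi_T(m)=m\},\qquad \Sigma=\{T\in\mathbb R:N_T\neq\emptyset\}.$$
Thus $\Sigma$ consists of $0$ and the signed periods. We assume:

**(MB)** Bounded subsets of $\Sigma$ are finite, and each $N_T$ is a finite disjoint union of closed submanifolds with tangent spaces $\ker(d\phi_T-\mathrm{id})$.

Doicu and Fuchs [DF] assume that $\dim M=3$ and that $\alpha$ is nondegenerate. Nondegeneracy implies (MB): $N_0=M$, there are finitely many closed orbits of bounded period, and for $T\ne0$ the kernel is $\mathbb RX$.

Let $S^1=\mathbb R/\mathbb Z$ and $Z_R=[-R,R]\times S^1$, with coordinate $z=s+it$. Write $\langle g\rangle(s)=\int_0^1g(s,t)\,dt$. A smooth map $u=(a,f):Z_R\to\mathbb R\times M$ is *$\mathcal H$-holomorphic*, with perturbation a harmonic $1$-form $\gamma$, if
$$\Pi\,df\circ i=J\,\Pi\,df,\qquad f^*\alpha\circ i=da+\gamma .$$
The *period* $P=\langle\gamma(\partial_t)\rangle$ and the *co-period* $S=\langle\gamma(\partial_s)\rangle$ do not depend on $s$.

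Fix positive constants $E_0,C_0,C_1,\delta_1,C$. Let $\hbar$ be the least distance between distinct points of $\Sigma\cap[0,2C_1+E_0]$. The hypotheses of [DF] are:

- **A0.** $\sup_\varphi\int\varphi'(a)|da|^2+\int f^*d\alpha\le E_0$ and $\|\gamma\|_{L^2}^2\le C_0$. The supremum is over smooth nondecreasing $\varphi:\mathbb R\to[0,1]$.
- **A1.** $|df|\le C_1$ on the *collars* $R-\delta_1\le|s|\le R$.
- **A2.** $\int f^*d\alpha\le\hbar/2$.
- **A3.** $|PR|\le C$ and $|SR|\le C$.

If $\Sigma\cap[0,2C_1+E_0]=\{0\}$, we put $\hbar=2C_1+E_0$. Then A2 follows from A0, A1 and Stokes' theorem. In all cases:

**(G)** Nonzero elements of $\Sigma$ have modulus at least $\hbar$, and distinct elements of $\Sigma\cap[-2C_1,2C_1]$ are at least $\hbar$ apart.

The *center action* of $u$ is the element of $\Sigma\cap[0,2C_1+E_0]$ within $\hbar/4$ of $\big|\int_{\{0\}\times S^1}f^*\alpha\big|$. Theorem A shows that it exists for large $R$.

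We may assume $\delta_1\le1/4$. The letter $c$ denotes constants that depend only on $(M,\alpha,J)$ and the five fixed constants. Further dependence is shown by a subscript.

### 1.2 Results

**Theorem A.** *There are $\mu\in(0,1]$ and $R_0$ with the following property. Let $u$ satisfy A0–A3, with $R\ge R_0$ and $a(0,0)=0$. Put $\rho(s)=e^{-\mu(R-|s|)}$. Then there are $T\in\Sigma\cap[-2C_1,2C_1]$ and $m\in N_T$ such that, for every $\delta>0$,*
$$|df-(T\,dt-P\,ds)\otimes X|+\operatorname{dist}\big(f,\phi_{Tt-Ps}(m)\big)\le c\rho\quad\text{on }Z_R,\tag{1}$$
$$|\gamma-S\,ds-P\,dt|+|a-(T-S)s|\le c_\delta\,\rho\quad\text{on }Z_{R-\delta},\tag{2}$$
$$|\langle a\rangle-(T-S)s|\le c\rho\quad\text{on }[-R,R].\tag{3}$$
*The derivatives of $u$ and $\gamma$ of order $k\ge1$ are bounded by $c_{k,\delta}$ on $Z_{R-\delta}$. The center action of $u$ is $|T|$.*

To describe limits we use the reparametrizations of [DF], which go back to [CM]. Let $0<h_n<R_n$ with $h_n\to\infty$ and $R_n/h_n\to\infty$. Call a sequence of increasing diffeomorphisms $\theta_n:[-R_n,R_n]\to[-1,1]$ *admissible* if:

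- $\theta_n(s)=s/(2(R_n-h_n))$ for $|s|\le R_n-h_n$;
- the maps $\theta_n(\cdot\pm R_n)$ converge in $C^\infty_{\rm loc}$ to diffeomorphisms $\theta^+:(-\infty,0]\to(\frac12,1]$ and $\theta^-:[0,\infty)\to[-1,-\frac12)$.

Put $Z^+=(-\infty,0]\times S^1$ and $Z^-=[0,\infty)\times S^1$. For real $b$, write $u-b=(a-b,f)$.

**Theorem B (Doicu–Fuchs).** *Let $u_n=(a_n,f_n)$, with perturbations $\gamma_n$, satisfy A0–A3 on $Z_{R_n}$, where $R_n\to\infty$. Translate so that $a_n(0,0)=0$. After passing to a subsequence, $S_nR_n\to\sigma$, $P_nR_n\to\tau$, and there are $T\in\Sigma$ and a Reeb trajectory $x$ with $x(T)=x(0)$ such that every $u_n$ has center action $|T|$ and the following hold.*

**(i) The middle.** *If $R_n-|s_n|\to\infty$ and $s_n/R_n\to\kappa$, then in $C^\infty_{\rm loc}(\mathbb R\times S^1)$*
$$u_n(s+s_n,t)-Ts_n\to\big(Ts-\sigma\kappa,\;x(Tt-\tau\kappa)\big),\qquad\gamma_n(s+s_n,t)\to0 .$$

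**(ii) The ends.** *The maps $u_n^\pm(s,t)=u_n(s\pm R_n,t)\mp TR_n$ and the forms $\gamma_n(s\pm R_n,t)$ converge in $C^\infty_{\rm loc}$ on the interior of $Z^\pm$. The limits are $\mathcal H$-holomorphic maps $u^\pm$ with exact perturbations $d\Gamma^\pm$, and $\|d\Gamma^\pm\|_{L^2}^2\le C_0$. The $M$-components converge locally uniformly on all of $Z^\pm$. As $s\to\mp\infty$,*
$$u^\pm(s,t)-Ts\to\big(\mp\sigma,\;x(Tt\mp\tau)\big)\quad\text{in }C^\infty(S^1,\mathbb R\times M).$$

**(iii) Uniform convergence.** *Let $V_n(s,t)=u_n(s,t)-Ts$. For any $h_n$ as above and any admissible $\theta_n$, the maps $V_n(\theta_n^{-1}(r),t)$ converge to the continuous map*
$$V(r,t)=\begin{cases}\big(-2\sigma r,\;x(Tt-2\tau r)\big),&|r|\le\frac12,\\ u^\pm(s,t)-Ts,&r=\theta^\pm(s).\end{cases}$$
*The $M$-components converge uniformly on $[-1,1]\times S^1$. The $\mathbb R$-components converge uniformly on compact subsets of $(-1,1)\times S^1$.*

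**(iv) Heights.** *Suppose $T\neq0$. Put $r_n^-=\inf_ta_n(-\operatorname{sgn}(T)R_n,t)$ and $r_n^+=\sup_ta_n(\operatorname{sgn}(T)R_n,t)$. Then $r_n^+-r_n^-\to\infty$. For each $H>0$ and all large $n$,*
$$a_n(\theta_n^{-1}(r),t)\in[r_n^-+H,\;r_n^+-H]\qquad\text{for }|r|\le\tfrac12 .$$

**(v) The boundary circles.** *If the derivatives of $u_n$ of each positive order are bounded on $Z_{R_n}$ uniformly in $n$, then (ii) holds in $C^\infty_{\rm loc}(Z^\pm)$ and (iii) holds uniformly on $[-1,1]\times S^1$. With no extra hypothesis, (i)–(iv) hold in this stronger form for the restrictions $u_n|_{Z_{R_n-\delta}}$, for every fixed $\delta>0$.*

The case $T=0$ is Theorem 2 of [DF], with $w_f=x(0)$. The case $T\ne0$ is their Theorem 5. Their Corollaries 3 and 6 are (ii) written in the coordinate $r$. Two points in the printed statements need correction.

*Sign.* Our $S$ is the co-period used in the proofs of [DF] and in their limit formulas. The definition $\int\gamma\circ i$ in their introduction gives $-S$.

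*Boundary.* In [DF], convergence is asserted up to the two boundary circles. It is proved after removing collars of width $\delta$, and their Appendix A then drops $\delta$ from the notation. On the uncut cylinders the assertion can fail, as Section 6 shows. Part (v) gives the version they prove. It also gives the printed version whenever that is true, because smooth convergence up to the boundary forces the derivative bounds in (v).

### 1.3 Previous proofs and what is new

For $\gamma=0$, the long-cylinder theorem is due to Hofer, Wysocki and Zehnder [HWZ]. Von Bergmann [vB] used the Reeb flow to turn $\mathcal H$-holomorphic cylinders into holomorphic cylinders for a domain-dependent almost complex structure. Assuming a gradient bound, he obtained an estimate like (1) by appeal to [HWZ].

Doicu and Fuchs carry out this reduction under A0–A3. Their proof uses:

- the theory of finite energy planes and cylinders originating in [H];
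- a monotonicity lemma, for zero center action;
- normal coordinates, a spectral gap for asymptotic operators, and the exponential estimates of [HWZ], for positive center action;
- a separate compactness theory for harmonic functions.

There are other approaches to exponential decay. Oh and Wang [OW] treat half-cylinders with $P=0$ by tensorial estimates and a three-interval argument. Li and Ruan use an action inequality near a closed orbit, obtained from the Morse–Palais lemma on the loop space (see the account in [LS, §10]). These approaches first bring the loops $f(s,\cdot)$ close to an orbit and then carry out a local analysis there.

What is new here is the proof, which needs neither stage. It has two ingredients.

1. An isoperimetric inequality for **all** loops with bounded $\int|\alpha|$, whether or not they are near an orbit (Lemma 2). Its proof is finite-dimensional.
2. A bound for $\int|f^*\alpha|$ over circles, which follows from Cauchy's formula **before** any interior gradient bound is known (Lemma 3).

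Together they give a first-order differential inequality for the action. This one inequality identifies the period, gives exponential decay and excludes bubbling. None of the four tools listed above is used, nor is the bound on the $\alpha$-energy $\sup_\varphi\int\varphi'(a)|da|^2$.

Several ideas are borrowed. Deriving decay from an isoperimetric inequality is classical [MS, Ch. 4], and Ziltener [Z] proves an equivariant analogue for vortices. Untwisting by the Reeb flow appears in [vB, DF]. Working with $f$ alone is the viewpoint of [vB, OW]. The rescaling in Step 3 below is the standard one.

## 2. An isoperimetric inequality for the action

The maps $\phi_r$ preserve $\alpha$ and are uniformly Lipschitz for bounded $r$. If $y$ is a map into $M$ and $b$ is a real function on the same domain, then
$$d\big(\phi_b(y)\big)=d\phi_b\,(dy+db\otimes X).\tag{4}$$

We first show that an almost closed trajectory is near a closed one.

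**Lemma 1.** *For $|A|\le L$ and $y\in M$ there are $T\in\Sigma\cap[-2L,2L]$ and $m\in N_T$ with*
$$|A-T|+\operatorname{dist}(y,m)\le c_L\operatorname{dist}(y,\phi_A(y)).$$

*Proof.* Let $N=\bigcup_T\{T\}\times N_T\subset\mathbb R\times M$, and choose $(T,m)\in N$ nearest to $(A,y)$. Since $(0,y)\in N$, the distance is at most $L$, so $|T|\le2L$.

Suppose no constant works. Then there are points $(A_n,y_n)$ with $|A_n|\le L$, at distance $d_n\in(0,L]$ from $N$, such that $\operatorname{dist}(y_n,\phi_{A_n}(y_n))/d_n\to0$. A subsequence converges to a point $(T,m)$, which must lie in $N$. Hence $d_n\to0$.

Write $(A_n,y_n)=\exp(d_nv_n)$, where $v_n$ is a unit normal vector to $N$ at a nearest point. We may assume that $v_n$ converges to a unit normal vector $(b,v)$ at $(T,m)$. In a chart around $m$, the map $(A,y)\mapsto\phi_A(y)-y$ vanishes on $N$ and is $o(d_n)$ at $(A_n,y_n)$. Taylor's formula gives
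$$bX+d\phi_T(v)-v=0 .$$
Applying $\alpha$ gives $b=0$. By (MB), $v$ is then tangent to $N_T$. So the unit vector $(b,v)$ is both tangent and normal to $N$, a contradiction. ∎

**Lemma 2.** *Every smooth loop $\ell:[0,1]\to M$ with $\int_0^1|\alpha(\dot\ell)|\,dt\le L$ satisfies*
$$\operatorname{dist}\Big(\int_\ell\alpha,\;\Sigma\Big)\le c_L\Big(\int_0^1|\Pi\dot\ell|\,dt\Big)^2 .$$

*Proof.* Every piecewise smooth loop $\beta$ in $M$ satisfies
$$\Big|\int_\beta\alpha\Big|\le c\,\operatorname{length}(\beta)^2.\tag{5}$$
For a short loop, work in a chart and subtract from $\alpha$ the constant-coefficient form that agrees with it at one point of $\beta$. That form is exact, and the remainder is $O(\operatorname{length}\beta)$ along $\beta$. For loops of length bounded below, (5) follows from $|\alpha|=1$.

Put $A=\int_\ell\alpha$, $\varepsilon=\int_0^1|\Pi\dot\ell|\,dt$ and $y=\ell(0)$. Let $b(t)=\int_t^1\alpha(\dot\ell)$, so that $|b|\le L$. The path $\beta_1(t)=\phi_{b(t)}(\ell(t))$ runs from $\phi_A(y)$ to $y$. By (4) its velocity is $d\phi_b(\Pi\dot\ell)$. So $\beta_1$ is tangent to $\xi$ and has length at most $c_L\varepsilon$.

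Lemma 1 now gives $T\in\Sigma\cap[-2L,2L]$ and $m\in N_T$ with $|A-T|+\operatorname{dist}(y,m)\le c_L\varepsilon$. Let $\beta_2$ be a shortest path from $y$ to $m$, and form the loop
$$\phi_A(y)\xrightarrow{\ \beta_1\ }y\xrightarrow{\ \beta_2\ }m=\phi_T(m)\xrightarrow{\ \phi_T\circ\beta_2\text{ reversed}\ }\phi_T(y)\xrightarrow{\ \text{Reeb flow}\ }\phi_A(y).$$
Its length is at most $c_L\varepsilon$. The first piece contributes $0$ to $\int\alpha$, the second and third cancel, and the last contributes $A-T$. By (5), $|A-T|\le c_L\varepsilon^2$. ∎

## 3. Cauchy's formula on the cylinder

Let $D=\partial_s+i\partial_t$. A *test circle* in $Z_R$ is either a circle $\{s\}\times S^1$ or a Euclidean circle of radius at most $1/4$.

**Lemma 3.** *Let $R\ge1$, and let $g:Z_R\to\mathbb C$ be smooth with $|g|\le B$ on the collars.*

*(a) Let $\rho(s)=e^{-\mu(R-|s|)}$ with $0\le\mu\le1$. If $|Dg|\le B\rho$, then $|g-\langle g\rangle|\le cB\rho$.*

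*(b) If $Dg$ is real and $\int_{Z_R}|Dg|\le B$, then $\int_\beta|\operatorname{Im}(g\,dz)|\le cB$ for every test circle $\beta$.*

*Proof.* On $\mathbb R\times S^1$ put
$$K(z)=\tfrac12\big(\coth\pi z-\operatorname{sgn}s\big).$$
Then $K(z)-1/(2\pi z)$ is bounded on the disc $|z|<1/2$, and $|K|\le ce^{-2\pi|s|}$ outside it. As a distribution, $DK$ is the Dirac mass at $0$ minus the measure $dt$ on $\{0\}\times S^1$. Hence $K*Dh=h-\langle h\rangle$ for smooth compactly supported $h$.

Choose a cutoff $\chi:\mathbb R\to[0,1]$ supported in $(-R,R)$, equal to $1$ for $|s|\le R-\delta_1$, with $|\chi'|\le2/\delta_1$. Taking $h=\chi g$ gives
$$g-\langle g\rangle=K*(\chi Dg)+K*(\chi'g)+(1-\chi)\big(g-\langle g\rangle\big).\tag{6}$$
We have $\rho(s')\le e^{|s-s'|}\rho(s)$ and $\int|K|e^{|s|}<\infty$. So $|h|\le\rho$ implies $|K*h|\le c\rho$. Since $\rho\ge1/e$ on the collars, the last two terms of (6) are at most $cB\rho$, with no hypothesis on $Dg$. In case (a) the first term obeys the same bound, which proves (a).

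In case (b), the identity $\langle g\rangle'=\langle Dg\rangle$ gives $|\langle g\rangle|\le2B$. Lifted to $\mathbb C$, formula (6) therefore reads
$$g(z)=\frac1{2\pi}\int_{|\zeta-z|<1/2}\frac{(\chi Dg)(\zeta)}{z-\zeta}\,d^2\zeta+O(B).$$
Lift $\beta$ to a vertical unit segment or a round circle. It has length at most $2$, and the points $\zeta$ that occur lie in a horizontal strip $\Omega$ of height $2$. Since $\chi Dg$ is real and $\operatorname{Im}\frac{dz}{z-\zeta}=d\arg(z-\zeta)$,
$$\int_\beta|\operatorname{Im}(g\,dz)|\le\frac1{2\pi}\int_\Omega|\chi Dg|(\zeta)\Big(\int_\beta|d\arg(z-\zeta)|\Big)d^2\zeta+cB .$$
For $\zeta\notin\beta$, the total variation of $\arg(z-\zeta)$ along a segment or a round circle is at most $2\pi$. The strip covers the cylinder twice, so the right side is at most $2B+cB$. ∎

## 4. Proof of Theorem A

The map $f$ solves the conformally invariant system
$$\Pi\,df\circ i=J\,\Pi\,df,\qquad d(f^*\alpha\circ i)=0.\tag{7}$$
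For any solution of (7), define
$$w=\alpha(f_t)+i\,\alpha(f_s),\qquad \nu=d\alpha(f_s,f_t)=|\Pi f_s|^2=|\Pi f_t|^2 .$$
Then
$$f^*\alpha=\operatorname{Im}(w\,dz),\qquad f^*\alpha\circ i=\operatorname{Re}(w\,dz),\qquad Dw=\nu.\tag{8}$$
The real part of the last equation says $d(f^*\alpha)=f^*d\alpha$. Its imaginary part is the second equation of (7). On a cylinder, the action $A(s)=\int_{\{s\}\times S^1}f^*\alpha$ satisfies $A'=\langle\nu\rangle$.

We use one standard theorem [MS, Theorem 4.1.1]: *a sequence of pseudoholomorphic maps from an open disc to a closed almost complex manifold, with uniformly bounded gradients, has a $C^\infty_{\rm loc}$-convergent subsequence.*

This applies to (7). On a disc, write $f^*\alpha\circ i=db$. Then $|db|\le|df|$, and $(b,f)$ is pseudoholomorphic in $(\mathbb R/\mathbb Z)\times M$ when $J$ is extended by $J\partial_r=X$. Hence:

**(E)** Solutions of (7) on a disc with uniformly bounded gradients subconverge in $C^\infty_{\rm loc}$. In particular, a gradient bound on a disc bounds each higher derivative on any smaller concentric disc.

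Now let $u$ satisfy A0–A3, with $R\ge2$ and $a(0,0)=0$.

### Step 1. The differential inequality

By (8), A1 and A2, Lemma 3(b) applies to $w$. So there is a constant $L$, independent of $u$ and $R$, with
$$\int_\beta|f^*\alpha|\le L\quad\text{for every test circle }\beta.\tag{9}$$
Apply Lemma 2 and the Cauchy–Schwarz inequality to the loops $f(s,\cdot)$. This gives $\lambda=\lambda(L)>0$ with
$$A'(s)=\int_0^1|\Pi f_t|^2\,dt\ \ge\ \lambda\operatorname{dist}(A(s),\Sigma).\tag{10}$$
The same inequality holds for any solution of (7) on a cylinder whose circles $\{s\}\times S^1$ satisfy (9).

### Step 2. Decay of the action

The function $A$ is nondecreasing. By A1 and A2, its range is an interval in $[-C_1,C_1]$ of length at most $\hbar/2$. Let $A_*$ be the midpoint, and let $T\in\Sigma$ be nearest to $A_*$. We claim that
$$|A(s)-T|\le3\operatorname{dist}(A(s),\Sigma).$$

Let $T'\in\Sigma$ be nearest to $A(s)$. We may suppose $T'\ne T$. Both lie in $[-2C_1,2C_1]$ because $0\in\Sigma$. By (G), $|A_*-T'|\ge\hbar/2$, so $|A(s)-T'|\ge\hbar/4$. The claim follows:
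$$|A(s)-T|\le\tfrac\hbar4+|A_*-T'|\le\tfrac\hbar2+|A(s)-T'|\le3|A(s)-T'| .$$

Put $\mu=\min(1,\lambda/18)$. By (10), $A'\ge6\mu|A-T|$, so both functions $e^{\pm6\mu s}(A-T)$ are nondecreasing. Comparing with their values at $s=\mp R$ gives
$$|A(s)-T|\le3C_1\,\rho(s)^6.\tag{11}$$

### Step 3. The gradient bound

We claim that $|df|\le c$ on $Z_R$. Otherwise there are cylinders satisfying A0–A3 with $k_n=\max|df_n|\to\infty$. By A1, for large $n$ the maximum is attained at a point $z_n$ at distance at least $\delta_1$ from the boundary.

By (E), the maps $z\mapsto f_n(z_n+z/k_n)$ subconverge to a solution $F:\mathbb C\to M$ of (7). By A2 and (9),
$$|dF|\le1=|dF(0)|,\qquad\int_{\mathbb C}F^*d\alpha\le\frac\hbar2,\qquad\int_{|z|=r}|F^*\alpha|\le L\quad\text{for all }r>0 .$$

Consider the cylinder $F(e^{2\pi(s+it)})$. By Stokes' theorem its action is
$$A_F(s)=\int_{|z|\le e^{2\pi s}}F^*d\alpha\in[0,\hbar/2].$$
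By (G), $\operatorname{dist}(A_F,\Sigma)=A_F$. So (10) gives $A_F'\ge\lambda A_F$ on $\mathbb R$. Since $A_F$ is bounded and nonnegative, it vanishes. Thus $\Pi\,dF=0$.

By (8), the function $w$ of $F$ is now entire. It is bounded, so it is a constant $w_0$. Then $4r|w_0|=\int_{|z|=r}|F^*\alpha|\le L$ for all $r$, so $w_0=0$. Hence $dF=0$, a contradiction.

This proves the claim. By (E), the derivatives of $f$ of order $k$ are bounded by $c_{k,\delta}$ on $Z_{R-\delta}$.

### Step 4. Pointwise decay

By Step 3 there is a uniform constant $\Lambda>0$ with $\nu+|d\nu|\le\Lambda$ on $Z_{R-1}$. Let $z=s+it\in Z_{R-2}$. On the disc about $z$ of radius $\nu(z)/(2\Lambda)\le1/2$ we have $\nu\ge\nu(z)/2$. By (11),
$$\nu(z)^3\le c\int_{[s-1,s+1]\times S^1}\nu=c\big(A(s+1)-A(s-1)\big)\le c\rho(s)^6 .$$
So $\nu\le c\rho^2$ on $Z_{R-2}$. This also holds on the rest of $Z_R$, where $\nu\le c$ and $\rho\ge e^{-2}$.

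Lemma 3(a) now applies to $w$. The equation $\alpha(f_s)=-a_t-\gamma(\partial_t)$ gives $\langle w\rangle=A-iP$. Together with (11), we obtain
$$|\Pi\,df|+|w-(T-iP)|\le c\rho.\tag{12}$$
By (8), this is the bound on the first term of (1).

### Step 5. Integration

If a map on $[-R',R']\times[0,1]$ has derivative bounded by $c\rho$, then its value at $(s,t)$ is within $c(1+1/\mu)\rho(s)$ of its value at $(0,0)$. To see this, integrate from $(0,0)$ to $(0,t)$ and then to $(s,t)$. We use this twice.

*The map $f$.* Let $y(s,t)=\phi_{Ps-Tt}(f(s,t))$ on $[-R,R]\times[0,1]$. By A3, $|Ps-Tt|\le C+2C_1$. So (4) and Step 4 give $|dy|\le c\rho$, and therefore
$$\operatorname{dist}\big(y(s,t),f(0,0)\big)\le c\rho(s).$$
At $(s,t)=(0,1)$, this says that $\phi_{-T}$ moves $f(0,0)$ by at most $ce^{-\mu R}$. Lemma 1 gives $T'\in\Sigma$ and $m\in N_{T'}$ with
$$|T+T'|+\operatorname{dist}(f(0,0),m)\le ce^{-\mu R}.$$
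If $R_0$ is large, (MB) forces $T'=-T$, so $m\in N_{-T}=N_T$. Now $\operatorname{dist}(y,m)\le c\rho$, and applying $\phi_{Tt-Ps}$ completes (1).

*The form $\gamma$ and the function $a$.* We may assume $\delta\le1/4$. Write $\gamma=\operatorname{Re}(g\,dz)$ with $g=\gamma(\partial_s)-i\gamma(\partial_t)$. Then $g$ is holomorphic, $\langle g\rangle=S-iP$, and $\int|g|^2\le C_0$. The mean value inequality and Cauchy's estimates bound $g$ and each of its derivatives on $Z_{R-\delta}$. Lemma 3(a), applied on $Z_{R-\delta}$, gives
$$|g-(S-iP)|\le c_\delta\,\rho .$$
By (8), $da=\operatorname{Re}((w-g)\,dz)$. So the derivatives of $a$ are bounded as claimed, and (12) gives $|da-(T-S)\,ds|\le c_\delta\rho$. Integration proves (2).

Finally, $\langle a\rangle'=A-S$ on all of $[-R,R]$. Thus (3) follows from (11) and from (2) at $s=0$. By (11) at $s=0$, the center action is $|T|$ once $R_0$ is large. ∎

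## 5. Proof of Theorem B

Theorem A gives $T_n$, $m_n$ and weights $\rho_n$. The $T_n$ lie in a finite set. Pass to a subsequence with
$$T_n=T,\qquad m_n\to m\in N_T,\qquad S_nR_n\to\sigma,\qquad P_nR_n\to\tau .$$
Put $x(r)=\phi_r(m)$. Note that $S_n,P_n\to0$. On $Z_{R_n-1}$, estimates (1) and (2) say
$$\operatorname{dist}\Big(V_n(s,t),\big(-S_ns,\;\phi_{Tt-P_ns}(m_n)\big)\Big)+|\gamma_n-S_n\,ds-P_n\,dt|\le c\rho_n(s).\tag{13}$$

**(i)** Evaluate (13) at $s+s_n$. Locally uniformly in $s$, we have $\rho_n(s+s_n)\to0$, $S_n\cdot(s+s_n)\to\sigma\kappa$ and $P_n\cdot(s+s_n)\to\tau\kappa$. This gives (i) in $C^0_{\rm loc}$. The derivative bounds of Theorem A upgrade it to $C^\infty_{\rm loc}$.

**(ii)** By Theorem A and A3, the maps $u_n^\pm$ and the shifted forms are bounded with all derivatives on compact subsets of the interior of $Z^\pm$. By (1), the $f_n$ are uniformly Lipschitz up to the boundary. The Arzelà–Ascoli theorem gives a subsequence converging as stated. This is the subsequence in the theorem; it does not depend on $s_n$, $h_n$ or $\theta_n$.

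The equations pass to the limit. The limit forms are harmonic with period $\lim P_n=0$, so they are exact. Fatou's lemma gives their $L^2$ bound. Evaluating (13) at $s\pm R_n$ and letting $n\to\infty$ gives
$$\operatorname{dist}\Big(u^\pm(s,t)-Ts,\ \big(\mp\sigma,\,x(Tt\mp\tau)\big)\Big)\le ce^{-\mu|s|}\qquad(|s|\ge1).$$
The derivative bounds upgrade this to convergence in $C^\infty(S^1,\mathbb R\times M)$.

**(iii)** By (ii), $V$ is continuous for $|r|<1$, and its $M$-component is continuous for $|r|\le1$. It therefore suffices to prove the following. If $\theta_n(s_n)\to r$ and $t_n\to t$ along a subsequence, then $V_n(s_n,t_n)\to V(r,t)$ along a further subsequence. When $|r|=1$, only the $M$-component is meant. We may assume that one of two cases occurs.

*Case 1: $s_n\mp R_n$ has a finite limit $s$, for one choice of sign.* Then $r=\theta^\pm(s)$, and (ii) gives the claim.

*Case 2: $R_n-|s_n|\to\infty$ and $s_n/R_n\to\kappa$.* By (i), $V_n(s_n,t_n)\to V(\kappa/2,t)$, so we must show $r=\kappa/2$. If $|s_n|\le R_n-h_n$ infinitely often, this follows from the formula for $\theta_n$. Otherwise we may assume by symmetry that $s_n<-R_n+h_n$, so $\kappa=-1$. For any fixed $b>0$ and large $n$,
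$$\theta_n(-R_n+b)\le\theta_n(s_n)\le-\tfrac12 .$$
Hence $\theta^-(b)\le r\le-\frac12$. Letting $b\to\infty$ gives $r=-\frac12$.

**(iv)** The mean of a function lies between its infimum and supremum. So (3) and A3 give
$$r_n^+\ge|T|R_n-c,\qquad r_n^-\le-|T|R_n+c .$$
For large $n$, (2) and A3 give $|a_n|\le|T|(R_n-h_n)+c$ on $Z_{R_n-h_n}$. Since $|T|h_n\to\infty$, both claims follow.

**(v)** Derivative bounds for $u_n$ up to the boundary also bound $\gamma_n=f_n^*\alpha\circ i-da_n$ and its derivatives. The Arzelà–Ascoli argument in (ii) then applies on the closed half-cylinders, and Case 1 of (iii) covers both components at $|r|=1$.

This section has used only the conclusions of Theorem A, condition A3 and the bound $\|\gamma_n\|_{L^2}^2\le C_0$. All three persist under restriction to $Z_{R_n-\delta}$. On those cylinders, Theorem A supplies the derivative bounds up to the boundary. ∎

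## 6. Why the boundary qualification is necessary

Take any $T\in\Sigma$ and $m\in N_T$. Let $R_n\to\infty$, and let $0<b_n<1$ with $b_n\to1$. Define
$$G_n(z)=\frac{\zeta-b_n}{1-b_n\zeta},\qquad\text{where }\zeta=e^{-2\pi(z+R_n)},$$
and put
$$u_n=\big(Ts+\operatorname{Re}G_n,\ \phi_{Tt}(m)\big),\qquad\gamma_n=-d\operatorname{Re}G_n .$$
These cylinders are $\mathcal H$-holomorphic, with $|df_n|=|T|$, $f_n^*d\alpha=0$ and $P_n=S_n=0$.

The map $G_n$ embeds $Z_{R_n}$ holomorphically in the closed unit disc and sends the boundary circles to round circles. So $\|\gamma_n\|_{L^2}^2\le\pi$. Since $a_n$ is harmonic, Stokes' theorem gives
$$\int\varphi'(a_n)|da_n|^2\le\int_{\partial Z_{R_n}}|\partial_sa_n|\,|dt|\le2|T|+4\pi .$$
Thus A0–A3 hold with constants independent of $n$, and the center action is $|T|$.

However, $G_n(-R_n)=1$, while $G_n(-R_n+s)\to-1$ for every $s>0$. So no subsequence of $u_n^-$, however translated, converges uniformly near the boundary circle. For both zero and positive center action, the qualification in Theorem B(v) cannot be removed.
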